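# Risk Aversion and Uniqueness of Equilibrium with Many Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exchange economies whose agents share a Bernoulli utility function and an endowment, and differ only in beliefs or time preferences. With two goods, nonincreasing absolute risk aversion is known to imply a unique equilibrium. We determine exactly which utility functions guarantee uniqueness for any number of goods: those for which the square root of relative risk aversion varies by at most two. Every other utility function admits economies with arbitrarily many equilibria. Nonincreasing absolute risk aversion remains sufficient for two types of agents and any number of goods, but it fails with three dates and three discount factors.

## 1 Introduction

Comparative statics in a competitive model are ambiguous unless its equilibrium is unique (see Toda and Walsh, 2024, for a survey). When endowments are collinear, the classical route to uniqueness is the law of demand. It holds for homothetic preferences (Eisenberg, 1961; Chipman, 1974). For separable utility, it holds when relative risk aversion is below four (Milleron, 1974; Mitjushin and Polterovich, 1978), and more generally when it varies by less than four (Quah, 2003).

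Geanakoplos and Walsh (2018) found a different route. In their model there are two goods, and agents with a common endowment and a common Bernoulli utility differ arbitrarily in patience. They show that nonincreasing absolute risk aversion (DARA) implies uniqueness, with no bound on the level or variation of risk aversion. The subsequent literature mostly retains two goods. Won (2023) allows more, but with constant relative risk aversion and weights that reduce the economy to a two-good one.

This leaves two questions. Does the DARA theorem extend beyond two goods? If not, which utility functions do guarantee uniqueness?

This paper answers both. For example, let $u'(c)=c^{-\gamma}+1$. Absolute and relative risk aversion are both decreasing, so with two goods the equilibrium is unique for every $\gamma$. We show that with many goods uniqueness is guaranteed if and only if $\gamma\le4$.

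**Highlights of the Model.** There are finitely many goods, interpreted as dates or states. Each agent maximizes a weighted sum of the utilities she derives from them. The Bernoulli utility is common, while the weights vary across the population.

**Main Results.** Let $\overline R$ and $\underline R$ be the supremum and infimum of relative risk aversion. Theorem 1 shows that uniqueness is guaranteed if and only if $\sqrt{\overline R}-\sqrt{\underline R}\le2$. Sufficiency is essentially the law-of-demand criterion of the papers above, combined with an inequality of Shisha and Mond (1967). The new part is necessity, which holds for each utility function separately. Its proof uses a heterogeneous population to realize two lotteries over consumption as cross-sectional distributions, so that only their average risk tolerances matter.

Theorems 2 and 3 locate the point at which DARA stops being sufficient. It suffices with two types and any number of goods. It does not suffice with three types and three goods, even under exponential discounting.

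**Structure.** Section 2 sets up the model and Section 3 proves the results. Section 4 gives numerical examples, Section 5 discusses scope, and Section 6 concludes. The appendix constructs economies with arbitrarily many equilibria.

## 2 Model

A *Bernoulli utility* is a $C^2$ function $u:(0,\infty)\to\mathbb R$ with $u'>0$, $u''<0$, and $u'(c)\to\infty$ as $c\to0$.

An *economy* with utility $u$ has finitely many goods $k$ and finitely many types $i$, with masses $m_i>0$ summing to one. Type $i$ has utility
$$U_i(c)=\sum_k\beta_{ik}\,u(c_k),\qquad \beta_{ik}>0,$$
and endowment $\omega_ie$, where $e\gg0$, $\omega_i>0$ and $\sum_im_i\omega_i=1$. Endowments are *identical* if every $\omega_i=1$.

**Risk aversion.** Risk tolerance and relative risk aversion are
$$T(c)=-\frac{u'(c)}{u''(c)},\qquad R(c)=\frac{c}{T(c)}.$$
The utility is *DARA* if $T$ is nondecreasing. With $\overline R=\sup R$ and $\underline R=\inf R$, define the *spread*
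$$\Delta(u)=\sqrt{\overline R}-\sqrt{\underline R}\in[0,\infty].$$
Because $u'(c)\to\infty$ as $c\to0$, we have $\int_0^1dc/T(c)=\infty$. Hence
$$\liminf_{c\to0}T(c)=0.\tag{1}$$

**Demand.** At prices $p\gg0$ and income $w>0$, demand is interior and is the unique solution of $\beta_ku'(c_k)=\lambda p_k$ and $p\cdot c=w$. By the implicit function theorem it is $C^1$. Write $x_k=d\ln p_k$, $y=-d\ln\lambda$ and $T_k=T(c_k)$. Differentiation gives
$$dc_k=T_k(y-x_k),\qquad \sum_kp_kT_k(y-x_k)=dw-\sum_kp_kc_kx_k.\tag{2}$$
Demand obeys the *strict law of demand* if $(p'-p)\cdot\big(c(p',w)-c(p,w)\big)<0$ whenever $p'\ne p$.

**Equilibrium.** Let $z(p)$ denote aggregate excess demand. An *equilibrium* is a price vector with $z(p)=0$, and proportional price vectors are identified. The function $z$ is homogeneous of degree zero, is bounded below, and satisfies Walras' law.

**Fact 1.** *If $p^n\to p\neq0$ and $p_k=0$ for some $k$, then $\max_lz_l(p^n)\to\infty$.*

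Otherwise, some type's demand is bounded along a subsequence. Her income has a positive limit, so along a further subsequence her consumption of some good with positive limiting price stays away from zero. The first-order conditions then give $u'(c_k)\to0$, which is impossible for bounded $c_k$.

We use two standard consequences of these properties (Mas-Colell, Whinston and Green, 1995, Sections 17.C–D). First, an equilibrium exists. Second, call an equilibrium *regular* if the matrix $-Dz$, with the row and column of one good deleted, is nonsingular, and call the sign of its determinant the *index*. If all equilibria are regular, their indices sum to $+1$ (Dierker, 1972).

## 3 Results

We begin with a test for multiplicity. For two lists $X,Y$ of $n$ positive numbers, viewed as lotteries with equally likely outcomes, let
$$\Gamma(X,Y)=\big(\mathbb E[X]-\mathbb E[Y]\big)\left(\frac1{\mathbb E[T(X)]}-\frac1{\mathbb E[T(Y)]}\right).$$
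Under DARA, $\Gamma\le0$ for degenerate lotteries. For general lotteries, the one with the higher mean can have the lower average risk tolerance.

**Lemma 1.** *If $\Gamma(X,Y)>4$, then some economy with utility $u$, identical endowments, $2n$ types and $2n$ goods has at least three equilibria.*

*Proof.* Index both types and goods by $\{+,-\}\times\mathbb Z_n$, and give the types equal masses. Assign to type $(\sigma,j)$ the following amount of good $(\sigma',l)$:
$$\hat c_{(\sigma,j),(\sigma',l)}=\begin{cases}Y_{l-j}&\text{if }\sigma'=\sigma,\\ X_{l-j}&\text{if }\sigma'\ne\sigma.\end{cases}$$
Endow everyone with $\bar e=(\mathbb E[X]+\mathbb E[Y])/2$ of each good, and set $\beta_{ik}=1/u'(\hat c_{ik})$. When all prices equal one, this allocation satisfies the first-order conditions, the budgets and market clearing.

Now give every $+$ good the price $P$ and every $-$ good the price one. The economy and these prices are invariant under rotation of $\mathbb Z_n$. Hence all $+$ goods have the same excess demand $\zeta(P)$, and by Walras' law all $-$ goods have excess demand $-P\zeta(P)$. Every zero of $\zeta$ is therefore an equilibrium, and $\zeta(1)=0$.

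Put
$$a=n\,\mathbb E[T(Y)],\qquad b=n\,\mathbb E[T(X)],\qquad D=\tfrac n2\big(\mathbb E[X]-\mathbb E[Y]\big).$$
Apply (2) at $P=1$, with $x_k=1$ on the $+$ goods and $x_k=0$ on the others.

- For a $+$ type, $a(y-1)+by=D$. Her total demand for $+$ goods changes by $a(y-1)=a(D-b)/(a+b)$.
- For a $-$ type, $b(y-1)+ay=-D$. Her total demand for $+$ goods changes by $b(y-1)=-b(D+a)/(a+b)$.

Each class has mass $1/2$, so
$$n\zeta'(1)=\frac{D(a-b)-2ab}{2(a+b)}=\frac{ab}{4(a+b)}\big(\Gamma(X,Y)-4\big)>0.$$
Thus $\zeta<0$ just below one. As $P\to0$, we have $-P\zeta(P)\le P\bar e$, so Fact 1 gives $\zeta(P)\to\infty$. Hence $\zeta$ has a zero $P^*\in(0,1)$. Exchanging the two classes shows that $1/P^*$ is also a zero. ∎

Obtaining multiplicity from an unstable symmetric equilibrium is a familiar device in two-good economies (e.g., Toda and Walsh, 2017). The cyclic population in Lemma 1 is what allows consumption levels to be replaced by lotteries. This yields the characterization.

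**Theorem 1.** *For a Bernoulli utility $u$, the following are equivalent.*

*(a) $\Delta(u)\le2$.*

*(b) For any number of goods and any weights, demand obeys the strict law of demand.*

*(c) Every economy with utility $u$ has a unique equilibrium $p^*$, and $p^*\cdot z(p)>0$ for all $p$ not proportional to $p^*$.*

*(d) Every economy with utility $u$ and identical endowments has a unique equilibrium.*

*(e) The number of equilibria is bounded over all economies with utility $u$ and identical endowments.*

*Proof.* **(a) ⇒ (b).** Fix income $w$ and move prices along the segment from $p$ to $p'\ne p$. At a point of the segment, let $x\ne0$ be the vector of growth rates of prices, and put $g_k=d\ln c_k$ and $R_k=R(c_k)$. In this part, $\mathbb E$ averages over goods using the budget shares $p_kc_k/w$. The derivative of $(p'-p)\cdot c$ along the segment is $w\,\mathbb E[xg]$.

By (2), $x=y-Rg$ and $\mathbb E[x+g]=0$. Writing $\bar g=\mathbb E[g]$, we obtain
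$$\mathbb E[xg]=\bar g\,\mathbb E[Rg]-\bar g^2-\mathbb E[Rg^2].$$
Let $A=\mathbb E[R]$ and $H=1/\mathbb E[1/R]$ be the arithmetic and harmonic means of relative risk aversion. Put $\xi=Rg-H\bar g$ and $V=\mathbb E[\xi^2/R]$. Then $\mathbb E[\xi/R]=0$, so
$$\mathbb E[xg]=\bar g\,\mathbb E[\xi]-\bar g^2-V.$$
By the Cauchy–Schwarz inequality,
$$\mathbb E[\xi]^2=\mathbb E\!\left[\frac{\xi(R-H)}{R}\right]^2\le V\,\mathbb E\!\left[\frac{(R-H)^2}{R}\right]=V(A-H).\tag{3}$$
Averaging $(\overline R-R)(R-\underline R)/R\ge0$ gives the Shisha–Mond bound
$$A-H\le\overline R+\underline R-\frac{\overline R\,\underline R}{H}-H\le\Delta(u)^2\le4.\tag{4}$$
Therefore $\mathbb E[xg]\le-\big(|\bar g|-\sqrt V\big)^2\le0$.

It remains to exclude equality along the whole segment. If $\bar g=V=0$, then $g=0$ and hence $x=0$, which is false. So equality requires $\bar g^2=V>0$ and equality throughout (3) and (4).

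Equality in (4) means that every $R_k$ equals $\underline R$ or $\overline R$, and that $H=(\overline R\,\underline R)^{1/2}$. By continuity, the resulting two groups of goods do not change along the segment. Since $H$ is constant, neither does the budget share of either group.

Equality in (3) makes $\xi$ proportional to $R-H$. Hence $g_k$ and $x_k$ are constant within each group. Constancy of the group shares now gives $x_k+g_k=0$ for all $k$. But then $\mathbb E[xg]=-\mathbb E[x^2]<0$, a contradiction. Integrating along the segment proves (b).

**(b) ⇒ (c).** Normalize prices by $p\cdot e=1$, so that type $i$ has the fixed income $\omega_i$. Let $p^*$ be an equilibrium and let $p\ne p^*$. Summing the strict law of demand over types gives $(p-p^*)\cdot z(p)<0$. By Walras' law, $p^*\cdot z(p)>0$. In particular, $z(p)\neq0$.

**(c) ⇒ (d) ⇒ (e)** is immediate.

**(e) ⇒ (a).** Suppose $\Delta(u)>2$, and choose $v,h>0$ with $\sqrt{R(v)}-\sqrt{R(h)}>2$. For rational $q,r\in(0,1)$, let $X$ equal $v$ with probability $q$, and let $Y$ equal $h$ with probability $r$. Let both equal $\varepsilon$ otherwise. They can be written as lists of a common length.

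By (1), we can send $\varepsilon\to0$ along a sequence with $T(\varepsilon)\to0$. With $\theta=rh/(qv)$,
$$\Gamma(X,Y)\longrightarrow(qv-rh)\left(\frac{R(v)}{qv}-\frac{R(h)}{rh}\right)=R(v)+R(h)-\theta R(v)-\frac{R(h)}{\theta}.$$
At $\theta=\sqrt{R(h)/R(v)}$, this equals $\big(\sqrt{R(v)}-\sqrt{R(h)}\big)^2>4$. Rational $q,r$ approximate this value of $\theta$ arbitrarily well, so $\Gamma(X,Y)>4$ for suitable $q,r,\varepsilon$.

Lemma 1 now gives an economy with three equilibria. Appendix A builds from it economies with identical endowments and arbitrarily many equilibria, so (e) fails. ∎

**Corollary 1.** *If $u'(c)=c^{-\gamma_1}+c^{-\gamma_2}$ with $0\le\gamma_1<\gamma_2$, then uniqueness is guaranteed if and only if $\sqrt{\gamma_2}\le\sqrt{\gamma_1}+2$. If $u'(c)=\exp(-c)/c$, then uniqueness is not guaranteed.*

Indeed, $R$ has range $(\gamma_1,\gamma_2)$ in the first case, and $R(c)=1+c$ in the second. All these utilities are DARA and have completely monotone marginal utility. Relative risk aversion decreases in the first case and increases in the second. None of these shape restrictions can therefore replace (a).

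**Remark 1.** The proof of (a) ⇒ (c) treats each type separately. It also applies when Bernoulli utilities differ across types, provided each has spread at most two.

With only two types, it is enough to test degenerate lotteries.

**Theorem 2.** *Suppose that*
$$(c-c')\left(\frac1{T(c)}-\frac1{T(c')}\right)<4\qquad\text{for all }c,c'>0,\tag{5}$$
*as is the case under DARA. Then every economy with two types and identical endowments has a unique equilibrium, whatever the number of goods. If the left side of (5) exceeds four for some $c,c'$, then some such economy has at least three equilibria.*

*Proof.* The second statement is Lemma 1 with $n=1$.

For the first, we use Negishi's parametrization of efficient allocations. For $\theta\in\mathbb R$, the equations
$$\exp(\theta)\,\beta_{1k}u'(c_{1k})=\beta_{2k}u'(c_{2k})=p_k,\qquad m_1c_{1k}+m_2c_{2k}=e_k$$
have a unique solution, which is $C^1$ in $\theta$. Up to scale, every equilibrium arises in this way from a zero of
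$$F(\theta)=\sum_kp_k(c_{1k}-e_k).$$
Put $T_{ik}=T(c_{ik})$ and $\bar T_k=m_1T_{1k}+m_2T_{2k}$. Differentiation gives
$$\frac{d\ln p_k}{d\theta}=\frac{m_1T_{1k}}{\bar T_k},\qquad\frac{dc_{1k}}{d\theta}=\frac{m_2T_{1k}T_{2k}}{\bar T_k}.$$
Since $c_{1k}-e_k=m_2(c_{1k}-c_{2k})$, it follows that
$$F'-m_1F=m_2\sum_k\frac{p_kT_{1k}T_{2k}}{\bar T_k}\left[1-m_1m_2(c_{1k}-c_{2k})\left(\frac1{T_{1k}}-\frac1{T_{2k}}\right)\right].$$
Every bracket is positive, by (5) and $m_1m_2\le1/4$. Thus $\exp(-m_1\theta)F(\theta)$ is strictly increasing, and $F$ has at most one zero. ∎

The weights in Lemma 1 are unrestricted. The next result shows that DARA already fails in the smallest remaining case, with agents who differ only in their discount factors.

**Theorem 3.** *There are a DARA utility $u$, discount factors $\delta_1,\delta_2,\delta_3\in(0,1)$ and a common endowment such that the economy with three equally numerous types and*
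$$U_i(c)=u(c_0)+\delta_iu(c_1)+\delta_i^2u(c_2)$$
*has more than one equilibrium.*

*Proof.* Define the continuous nondecreasing function
$$t(c)=\begin{cases}c&0<c\le2,\\2&2\le c\le10,\\c-8&10\le c\le14,\\6&c\ge14,\end{cases}\qquad\text{and}\qquad\Phi(c)=\int_2^c\frac{dr}{t(r)}.$$
For $s>0$, let $u'=\exp(-s\Phi)$. This defines a Bernoulli utility with $T=t/s$, so it is DARA. We construct an equilibrium of index $-1$ for large $s$.

*The equilibrium.* Let $a=\ln2-\frac12>0$ and $b=\ln3-1>0$, and set
$$p=\left(a+\tfrac b2,\;1,\;2a+\tfrac{3b}2\right),\qquad v=6+\ln3+\frac{\ln(p_0p_2)}s.$$
With types as rows and dates as columns, consider the allocation
$$(c_{ik})=\begin{pmatrix}17&v-a&1\\14&v&2\\10&v-b&4\end{pmatrix}.$$
The three bundles cost the same, since $3p_0-a-p_2=0$ and $4p_0+b-2p_2=0$. Let $e$ be their average. Then the budgets hold and markets clear.

For large $s$, the middle column lies in $[2,8]$, where $\Phi(c)=(c-2)/2$. Also,
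$$\Phi(1)=-\ln2,\quad\Phi(2)=0,\quad\Phi(4)=1,\quad\Phi(10)=4,\quad\Phi(14)=4+\ln3,\quad\Phi(17)=\tfrac92+\ln3.$$
Hence, for each type,
$$\Phi(c_{i0})-2\Phi(c_{i1})+\Phi(c_{i2})=6+\ln3-v=-\frac{\ln(p_0p_2)}s.$$
This says that $\ln p_k-\ln u'(c_{ik})$ is affine in $k$. The first-order conditions therefore hold with
$$\delta_i=\frac1{p_0}\exp\big(-s[\Phi(c_{i0})-\Phi(c_{i1})]\big).$$
The bracket is at least one, so $\delta_i<1$ for large $s$.

*Its index.* Let $\mu_{ik}=p_kt(c_{ik})/\sum_lp_lt(c_{il})$. By (2),
$$-p_kp_l\frac{\partial z_k}{\partial p_l}=N_{kl}+O(1/s),\qquad N_{kl}=\frac13\sum_i\mu_{ik}\,p_l(c_{il}-e_l).$$
Restrict $k,l$ to $\{0,2\}$. The resulting $2\times2$ matrix $N$ does not depend on $s$.

Let $M$ have rows $(\mu_{i0},1,\mu_{i2})$, and let $B$ have rows $\big(p_0(c_{i0}-e_0),\,1,\,p_2(c_{i2}-e_2)\big)$. The middle row of $\frac13M^{\top}B$ is $(0,1,0)$, so $\det N=\det M\det B/27$.

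The rows of $(\mu_{ik})$ sum to one, so $\det M=\det(\mu_{ik})$. This is a positive multiple of
$$\det\big(t(c_{ik})\big)=\det\begin{pmatrix}6&2&1\\6&2&2\\2&2&2\end{pmatrix}=-8.$$
On the other hand,
$$\det B=p_0p_2\det\begin{pmatrix}17&1&1\\14&1&2\\10&1&4\end{pmatrix}=2p_0p_2>0.$$
Thus $\det N<0$, and for large $s$ the equilibrium is regular with index $-1$. By the index theorem, it cannot be the only equilibrium. ∎

## 4 Numerical Examples

Lemma 1 gives explicit economies. Take $u'(c)=c^{-\gamma}+1$, so that $T(c)=(c+c^{\gamma+1})/\gamma$. Let all entries of $X$ equal $v$. Let one entry of $Y$ equal $h$ and the others equal $\varepsilon$. Then
$$\lim_{\varepsilon\to0}\Gamma(X,Y)=(nv-h)\left(\frac1{nT(v)}-\frac1{T(h)}\right).$$
Table 1 evaluates this limit. Each row yields at least three equilibria for small $\varepsilon$. The sizes are not claimed to be minimal.

**Table 1.** Economies with multiple equilibria.

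| $\gamma$ | Types and goods, $2n$ | $v$ | $h$ | Limit of $\Gamma$ |
|---|---|---|---|---|
| 5 | 200 | 0.5 | 3 | 4.24 |
| 6 | 32 | 0.6 | 2 | 4.19 |
| 10 | 8 | 0.8 | 1.4 | 4.65 |
| 20 | 4 | 0.9 | 1.1 | 5.29 |

In these economies, an agent is a net seller of the goods in her own class. However, she consumes a large amount of one of them, and her risk tolerance there is high. When the prices of her class rise, she spends most of her gain on that good. This income effect outweighs substitution, even though, good by good, the agents who consume more are more risk tolerant.

## 5 Discussion

**Uniqueness and stability.** The inequality in Theorem 1(c) implies that relative prices converge to equilibrium along every solution of the tâtonnement process $\dot p=z(p)$ (Mas-Colell, Whinston and Green, 1995, Section 17.H). A utility function that guarantees uniqueness therefore also guarantees global stability.

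**Level and variation of risk aversion.** High risk aversion alone does not cause multiplicity. Theorem 1 guarantees uniqueness when $R$ stays within $(0,4]$, within $[1,9]$, or within $[4,16]$.

**Relation to "anything goes" results.** Kirman and Koch (1986) obtain arbitrary excess demand with identical preferences and collinear endowments by constructing suitable preferences. Here the Bernoulli utility is given in advance and endowments are identical.

**Restricted populations.** Theorem 1 allows any number of types and arbitrary weights. We do not determine the exact condition on $u$ for a fixed number of three or more types, or under exponential discounting alone. Theorem 3 shows only that DARA is insufficient in those settings, and it uses high risk aversion.

## 6 Conclusion

When agents differ only in their utility weights, a Bernoulli utility guarantees a unique equilibrium exactly when it guarantees the strict law of demand. This happens exactly when the square root of its relative risk aversion varies by at most two. Together with the theorem of Geanakoplos and Walsh (2018), our results also give the scope of DARA: it guarantees uniqueness with two goods or with two types, but not with three of each.

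## Appendix A. The Number of Equilibria Is Unbounded When the Spread Exceeds Two

Take the economy of Lemma 1, with its function $\zeta$. The proof of that lemma gives two disjoint compact intervals $J_1,J_2\subset(0,\infty)$ such that $\zeta$ has strictly opposite signs at the two endpoints of each. One lies below one, and the other is a small interval around one.

Form $r$ copies of the types and goods. Give all types equal masses, and endow everyone with $\bar e/r$ of every good. Each type keeps her weights on the goods of her own copy and puts weight $\eta>0$ on every other good.

Fix all incomes at $w=2n\bar e$ for now. In copy $\rho$, price the $+$ and $-$ goods at
$$\frac{2S_\rho P_\rho}{1+P_\rho}\qquad\text{and}\qquad\frac{2S_\rho}{1+P_\rho}.$$
By rotation invariance, excess demand is constant within each class of each copy. Let $Z_\rho$ be the excess demand for a $+$ good of copy $\rho$, and let $W_\rho$ be the total value of excess demand for the goods of that copy.

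Let $\eta\to0$ with prices in a compact subset of the positive orthant. Consumption of own-copy goods is bounded, so each multiplier $\lambda$ is bounded away from zero. The condition $\eta u'(c_k)=\lambda p_k$ then forces consumption of all other goods to zero uniformly. Hence $(W_\rho,Z_\rho)$ converges uniformly to a continuous limit $(W^0,Z^0)$ that depends only on $(S_\rho,P_\rho)$, with
$$W^0(S,P)=\frac{2n\bar e(1-S)}r,\qquad Z^0(1,P)=\frac{\zeta(P)}r.$$

Choose $\kappa\in(0,1)$ so small that, at each endpoint $P$ of $J_1$ and $J_2$, the function $Z^0(S,P)$ has the sign of $\zeta(P)$ whenever $|S-1|\le\kappa$. For $j\in\{1,2\}^r$, consider the box
$$\prod_{\rho=1}^r\big([1-\kappa,1+\kappa]\times J_{j_\rho}\big).$$
For small $\eta$, on each of these $2^r$ boxes, $W_\rho$ has opposite signs on the two $S_\rho$-faces and $Z_\rho$ has opposite signs on the two $P_\rho$-faces. By the Poincaré–Miranda theorem, each box contains a common zero of all these functions.

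At such a zero all markets clear. Summing the budgets shows that the value of the common endowment equals $w$, so the zero is an equilibrium of the exchange economy. Different boxes give different relative prices. The economy therefore has at least $2^r$ equilibria. ∎
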